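\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Sharp criteria for perturbed Stark operators]
{Sharp criteria for the absolutely continuous spectrum of perturbed Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a perturbation $q$ of the Stark operator we attach an explicit function $A$ with $|A(t)|=|q(t^2)|$. If $q$ decays at the rate $(1+x)^{-\frac1{12}-\epsilon}$, the logarithm of the spectral density is locally integrable on an energy interval if and only if the Fourier transform of $A$ is locally square integrable there. If $q$ is merely bounded, this logarithm is integrable against $(1+\lambda^2)^{-2}$ if and only if $A$ lies in the Sobolev space $H^{-2}$, and then the absolutely continuous spectrum fills the real axis. Examples with purely singular spectrum show that the exponents $\frac1{12}$ and $-2$ cannot be improved and that no growth of $q$ can be allowed. We also determine exactly which rates of decay and moduli of continuity preserve the absolutely continuous spectrum.
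\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The operator $H_q=-d^2/dx^2-x+q(x)$ on $L^2(\R)$ models a charged particle driven through a medium $q$ by a uniform electric field. Its absolutely continuous spectrum corresponds to states which the field carries off to infinity, and we ask which media leave this spectrum intact. The first part of the paper treats decaying $q$. Kiselev \cite{Ki} proved that the absolutely continuous spectrum fills the real axis if $|q(x)|\le C(1+x)^{-\frac13-\epsilon}$, although such potentials can produce a dense set of eigenvalues \cite{NP}. Christ and Kiselev \cite{CK} lowered the exponent to $\frac14+\epsilon$, allowing more generally $q(t^2)\in L^p$ with $p<2$, and found purely singular spectrum at the rate $x^{-1/4}$. Killip \cite{Kil} reached $p=2$.

These conditions involve only the size of $q$. But at the point $x$ the particle has momentum close to $\sqrt x$, and it is reflected mainly by the part of $q$ which oscillates at twice this frequency. That part is recorded by the function
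\begin{equation}\label{A}
A(t)=q(t^2)\exp\Big(\tfrac43it^3-2i\int_1^tq(y^2)\,dy\Big),\qquad t\ge1,
\end{equation}
a version of which describes the exceptional energies in \cite{Ki}. We show in Theorem \ref{T1} that decay at the rate $x^{-\frac1{12}-\epsilon}$ is enough to preserve the absolutely continuous spectrum on every interval where the Fourier transform of $A$ is locally square integrable. Moreover, this property of $A$ is equivalent to local integrability of the logarithm of the spectral density.

Following Deift and Killip \cite{DK}, we estimate integrals of this logarithm by passing to complex energies. The model for Theorem \ref{T1} is a result of \cite{Kil} for the operator without a field, where the potential is in $L^3$ and its Fourier transform is square integrable on an interval. In our setting the main point is that the quartic term of the trace formula is controlled by the square root of the quadratic term on a slightly larger interval. This yields both implications.

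In the second part we drop the decay. Here smoothness has served as a substitute: H\"older classes $C^{1+\epsilon}$ were treated in \cite{Ki} and $C^{\frac12+\epsilon}$ in \cite{CK}; for rough periodic potentials see \cite{Pe,FL}. Theorem \ref{T2} assumes neither decay nor smoothness. It says that a weighted Szeg\H{o} condition holds if and only if $A\in H^{-2}$, and the decay and H\"older conditions quoted from \cite{Ki,CK,Kil} are all special cases. The closest results of this type are those of Bessonov and Denisov \cite{BD,BD2} and of Damanik, Eichinger and Yuditskii \cite{DEY} on canonical and Dirac systems. They concern the weight $(1+\lambda^2)^{-1}$, for which the Szeg\H{o} integral of the half-line Stark operator diverges even when $q=0$. We adapt their use of entropy at one complex energy to the weight $(1+\lambda^2)^{-2}$, the analogue of the weight in Simon's higher order Szeg\H{o} theorem \cite[Theorem 2.8.1]{Si}.

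One would like local square integrability of the Fourier transform of $A$ to suffice for every bounded $q$. In the third part we show that it does not, because two high frequencies of $A$ can combine at third order into a resonant one. The same examples show that the exponents in both theorems are optimal. We do not characterize all $q$ for which the absolutely continuous spectrum fills the axis; our equivalences concern the stronger property of logarithmic integrability. Unlike \cite{Ki,CK}, we also do not obtain asymptotics of solutions at real energies or locate the embedded singular spectrum.

\section{Decaying perturbations}

Throughout, $q$ is real and locally integrable, and $q(x)-x\to+\infty$ as $x\to-\infty$. All other hypotheses refer to $x\ge0$. The equation
\begin{equation}\label{eq}
-u''-xu+q(x)u=zu,\qquad z=\lambda+i\eta,
\end{equation}
will always be in the limit point case at $+\infty$. This is classical for $q\ge-C(1+x^2)$, and we check it for the class used in Section 2. For $\eta>0$ let $\psi(x,z)$ be the solution which is square integrable at $+\infty$, and put
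\[
m_x(z)=\psi'(x,z)/\psi(x,z),\qquad w(\lambda)=\Im m_0(\lambda+i0).
\]
A Dirichlet condition at the origin changes the resolvent by a finite rank operator, and the left half-line has discrete spectrum. Hence the absolutely continuous part of $H_q$ is simple, with essential support $\{w>0\}$. We say that the absolutely continuous spectrum \emph{fills} an interval if $w>0$ a.e.\ on it.

Let $Q(t)=q(t^2)$ for $t\ge 1$, and extend $A$ by zero to $t<1$. We use the Fourier transform $\hat g(\lambda)=\int g(t)e^{2i\lambda t}dt$, in the sense of distributions. Thus $g\in H^{-s}$ means that $(1+\lambda^2)^{-s/2}\hat g\in L^2$.

\begin{theorem}\label{T1}
Let $q$ be bounded on $[0,\infty)$.

{\rm(a)} Suppose that $Q\in L^6$, as is the case if $|q(x)|\le C(1+x)^{-\frac1{12}-\epsilon}$. Then for every open interval $J$,
\[
\log w\in L^1_{\loc}(J)\quad\Longleftrightarrow\quad \hat A\in L^2_{\loc}(J).
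\]
In particular, the absolutely continuous spectrum fills $J$ if $\hat A\in L^2_{\loc}(J)$.

{\rm(b)} Suppose that $Q\in L^p$ with $6<p<\infty$, and that $A\in H^{-s(p)}$, where $s(p)=2(p-2)/(p-6)$. Then $\log w\in L^1_{\loc}(\R)$, and the absolutely continuous spectrum fills the real axis.
\end{theorem}

\begin{remark}
Let $q=x^{-\alpha}\cos(\frac43x^{3/2})$ for $x\ge1$, with $\frac1{12}<\alpha\le\frac14$. Then $Q\notin L^2$, and $A$ differs from a multiple of $t^{-2\alpha}$ by an element of $H^{-1}$. So $\hat A\in L^2_{\loc}(\R\setminus\{0\})$, and the absolutely continuous spectrum fills the axis.
\end{remark}

We first rewrite \eqref{eq} as a system, in the generality needed in Section 2. Let $q-x=v-k^2$ on $[x_0,\infty)$, where $k>0$ is locally absolutely continuous. Put $t=1+\int_{x_0}^x(2k)^{-1}dy$, and denote $d/dt$ by a dot and $d/dx$ by a prime. Choose a real $\Theta$ with $\dot\Theta=2k^2-v$ and set $A=ve^{2i\Theta}$. Unless we say otherwise, we take $x_0=1$, $k=\sqrt x$, $v=q$ and $\Theta(1)=\frac23$. Then $t=\sqrt x$ and $A$ is given by \eqref{A}. The substitution
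\[
u=k^{-1/2}(ae^{i\Theta}+be^{-i\Theta}),\qquad u'=ik^{1/2}(ae^{i\Theta}-be^{-i\Theta})
\]
turns \eqref{eq} into
\begin{equation}\label{sys}
\begin{aligned}
\dot a&=iza+\big(-i\bar A+(k'+iz)e^{-2i\Theta}\big)b,\\
\dot b&=-izb+\big(iA+(k'-iz)e^{2i\Theta}\big)a.
\end{aligned}
\end{equation}
We have $\Im(\bar uu')=|a|^2-|b|^2$ and $(\Im\bar uu')'=-\eta|u|^2$. The ratio $f=b/a$ satisfies
\begin{equation}\label{ric}
\dot f+2izf=iA+i\bar Af^2+\rho,\qquad
\rho=(k'-iz)e^{2i\Theta}-(k'+iz)e^{-2i\Theta}f^2.
\end{equation}
Terms containing $e^{\pm2i\Theta}$ will be integrated by parts by means of the identity
\begin{equation}\label{osc}
e^{2i\Theta}=\frac{d}{dt}\,\frac{e^{2i\Theta}}{4ik^2}+\frac{v-2ik'}{2k^2}\,e^{2i\Theta}.
\end{equation}

For nonreal $z$, let $T_z$ be the operator which multiplies $\hat g(\xi)$ by $i/(2(z-\xi))$. It is convolution with a kernel of $L^1$ norm $1/(2|\eta|)$, and $(d/dt+2iz)T_z=-1$. For $\eta>0$,
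\[
T_zg(t)=\int_0^\infty e^{2izy}g(t+y)\,dy.
\]
We write $T=T_i$, so that $T_z=T+2i(z-i)T_zT$.

Under either hypothesis of Theorem \ref{T1}, with $p=6$ in case (a),
\begin{equation}\label{hyp}
A\in L^p\cap L^\infty,\qquad TA\in L^r,\qquad\text{where }\ \frac1p+\frac2r=\frac12,\quad r\le6.
\end{equation}
In case (a) this is clear. In case (b) put $\theta=1/s(p)$, so that $1/r=(1-\theta)/p+\theta/2$. The complex interpolation space $[L^p,H^{-s(p)}]_\theta$ is the Bessel potential space of order $-1$ over $L^r$ \cite[Theorem 6.4.5]{BL}, and $T$ maps it to $L^r$ by Mikhlin's theorem. For the rest of this section we assume \eqref{hyp}.

Fix $\tau>1$ and let $B=A1_{[1,\tau]}$. For $\eta>0$ let $u$ be either $\psi$ or the solution with $a(\tau)=1$, $b(\tau)=0$. In both cases $|f|<1$ on $[1,\tau]$. Define
\[
h(z)=\int_1^\tau\big(-i\bar A+(k'+iz)e^{-2i\Theta}\big)f\,dt.
\]
This function is analytic for $\eta>0$ and bounded on bounded sets. Since $a(\tau)/a(1)=e^{iz(\tau-1)+h}$, and $|a|^2-|b|^2$ is constant at real energies, the boundary values satisfy a.e.
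\begin{equation}\label{step}
1-|f(1,\lambda)|^2=\big(1-|f(\tau,\lambda)|^2\big)\,e^{2\Re h(\lambda)}.
\end{equation}
In the next two lemmas $J_0$ is a fixed bounded interval. The constants $C$ and $K$ may grow from line to line, but do not depend on $\tau$.

\begin{lemma}\label{L1}
Let $G(t,z)=-iT_zB(t)$ and $G^\#(t,z)=\overline{G(t,\bar z)}$. For $\lambda\in J_0$ and $0<\eta\le1$,
\[
h(z)=-i\int\bar BG\,dt-i\int\bar BG^\#G^2\,dt+O(\eta^{-K}).
\]
\end{lemma}

\begin{proof}
Put $\beta=TB$. On $[1,\tau]$ we have $\beta=TA-e^{2(t-\tau)}TA(\tau)$. Also $\beta$ vanishes for $t\ge\tau$ and decays exponentially for $t<1$. So $\beta$ is bounded in $L^r\cap L^\infty$ uniformly in $\tau$, and
\begin{equation}\label{G}
\|G\|_l+\|G^\#\|_l\le C\eta^{-1},\qquad r\le l\le\infty.
\end{equation}
By \eqref{ric}, $\dot f$ is bounded. Solve \eqref{ric} backwards from $\tau$, and integrate the contribution of $\rho$ by parts using \eqref{osc}. On $[1,\tau]$ this gives
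\begin{equation}\label{duh}
f=G-iT_z(\bar Bf^2)+f_0,\qquad |f_0|\le e^{-2\eta(\tau-t)}+C\eta^{-1}t^{-2}.
\end{equation}
Since $B=2\beta-\dot\beta$ and $\beta(\tau)=0$, another integration by parts gives
\[
|T_z(\bar Bf^2)(t)|\le|\beta(t)|+C\int_0^\infty e^{-2\eta y}|\beta(t+y)|\,dy.
\]
Hence, with norms taken over $[1,\tau]$, we have $\|f\|_r\le C\eta^{-K}$. H\"older's inequality now gives $\|\bar Bf^2\|_2\le C\eta^{-K}$, and then \eqref{duh} gives $\|f-G\|_2\le C\eta^{-K}$.

By \eqref{osc}, $h=-i\int\bar Bf\,dt+O(1)$. Insert \eqref{duh}, and note that $\int\bar B\,T_zg\,dt=i\int G^\#g\,dt$. We obtain
\[
h=-i\int\bar BG\,dt-i\int\bar BG^\#f^2\,dt+O(\eta^{-K}).
\]
Replacing $f^2$ by $G^2$ produces an error of at most
\[
\|B\|_p\|G^\#\|_r\|f+G\|_r\|f-G\|_2\le C\eta^{-K}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
Let $J'\subset J''$ be concentric subintervals of $J_0$, and let $\delta=\operatorname{dist}(J',\partial J'')\in(0,1]$. There is a function $\chi$ with $1_{J'}\le\chi\le1_{J''}$ such that
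\[
\Big|\int\chi\,\big(2\Re h(\lambda)+|\hat B(\lambda)|^2\big)\,d\lambda\Big|
\le C\delta^{-K}\big(1+\|\hat B\|_{L^2(J'')}\big),
\]
with $C$ and $K$ independent of $J'$ and $J''$.
\end{lemma}

\begin{proof}
Choose smooth $\chi$ and $\chi_1$ with values in $[0,1]$ and $j$-th derivatives $O(\delta^{-j})$, as follows. The function $\chi$ equals one on $J'$ and is supported within $\delta/3$ of $J'$. The function $\chi_1$ equals one within $2\delta/3$ of $J'$ and is supported in $J''$.

Denote the two main terms in Lemma \ref{L1} by $h_2$ and $h_4$. The first is entire:
\[
h_2(z)=-\iint_{t<y}\overline{B(t)}B(y)e^{2iz(y-t)}\,dt\,dy,\qquad 2\Re h_2(\lambda)=-|\hat B(\lambda)|^2.
\]
To treat the second, write $B=B_0+B_1$ with $\hat B_0=\chi_1\hat B$. The multiplier $\chi_1$ has a kernel of $L^1$ norm $O(\delta^{-1})$. So the bound on $\|B\|_p$ and \eqref{G} remain true for $B_1$, with an extra factor $C\delta^{-1}$. Let $G_1=-iT_zB_1$ and
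\[
\tilde h_4=-i\int\bar B_1G_1^\#G_1^2\,dt.
\]
Pass from $h_4$ to $\tilde h_4$ by replacing the four copies of $B$ one at a time. Each difference contains one factor built from $B_0$, which we estimate in $L^2$. If that factor is $\bar B_0$, the other three are estimated in $L^6$. Otherwise they are estimated in $L^p$, $L^r$ and $L^r$. Together with Lemma \ref{L1}, this shows that $H=h-h_2-\tilde h_4$ satisfies
\[
|H(z)|\le M\eta^{-K},\qquad M=C\delta^{-K}\big(1+\|\hat B\|_{L^2(J'')}\big).
\]

Since $\hat B_1$ vanishes near the support of $\chi$, the function $z\mapsto G_1(\cdot,z)\in H^1(\R)$ continues analytically across that support, and so does $\tilde h_4$. At real points there, $G_1^\#=\bar G_1$ and $iB_1=\dot G_1+2i\lambda G_1$. Therefore
\[
\Re\tilde h_4(\lambda)=\frac14\int\frac{d}{dt}|G_1|^4\,dt=0.
\]
It follows that the integral in the lemma equals $2\Re\int\chi H(\lambda+i0)\,d\lambda$. Take $K$ to be an integer. Then $H$ has a primitive of order $K+1$ which is bounded by $CM$ on $J_0\times(0,1]$. Moving $K+1$ derivatives onto $\chi$ bounds the integral by $CM\delta^{-K-1}$.
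\end{proof}

We also need a standard semicontinuity property. Let $f_j$ be analytic in the upper half-plane, with $|f_j|\le1$ and $f_j\to f$ pointwise. Then for every finite absolutely continuous measure $\sigma$,
\begin{equation}\label{sc}
\int\log(1-|f|^2)\,d\sigma\ge\limsup_{j\to\infty}\int\log(1-|f_j|^2)\,d\sigma.
\end{equation}
Indeed, the boundary values converge weakly in $L^2(\sigma)$, and the functional is concave and, by Fatou's lemma, upper semicontinuous in norm.

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to prove the equivalence in (a) under the assumption \eqref{hyp}. Let $F(z)$ be the value of $f(1,z)$ for $u=\psi$. Then $w=(1-|F|^2)|a(1)/\psi(0)|^2$. The function $\psi(0)/a(1)$ has the form $c_1+c_2F$ with entire $c_1,c_2$. It is locally bounded up to the real axis and is not identically zero, so the logarithm of its modulus is locally integrable there. Thus $\log w\in L^1_{\loc}(J)$ if and only if $\log(1-|F|^2)\in L^1_{\loc}(J)$. Fix an interval $J_0$ with compact closure in $J$.

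Suppose that $\hat A\in L^2_{\loc}(J)$. Choose a Schwartz function $\Xi$ with $\hat\Xi\in C_c^\infty(J)$ and $\hat\Xi=1$ on $J_0$. Then $\Xi*A\in L^2$. Since $A$ is bounded,
\[
\Xi*B-1_{\{t\le\tau\}}\,\Xi*A=O\big((1+|t-\tau|)^{-2}\big).
\]
So $\|\hat B\|_{L^2(J_0)}$ is bounded uniformly in $\tau$. Use the solution with $b(\tau)=0$. By \eqref{step} and Lemma \ref{L2},
\[
\int_{J'}\log(1-|f(1,\lambda)|^2)\,d\lambda\ge-C,
\]
where $C$ depends on $J'$ but not on $\tau$. As $\tau\to\infty$ we have $f(1,z)\to F(z)$, by the limit point property. Now \eqref{sc} shows that $\log(1-|F|^2)\in L^1(J')$.

Conversely, suppose that $\log(1-|F|^2)\in L^1(J_0)$, and use $u=\psi$. By \eqref{step}, $2\Re h\ge\log(1-|F|^2)$. Lemma \ref{L2} therefore gives
\[
\|\hat B\|^2_{L^2(J')}\le C\delta^{-K}\big(1+\|\hat B\|_{L^2(J'')}\big).
\]
Apply this to concentric intervals $J_1\subset J_2\subset\dots\subset J_0$ with $\operatorname{dist}(J_j,\partial J_{j+1})=c2^{-j}$. The numbers $E_j=1+\|\hat B\|_{L^2(J_j)}$ satisfy $E_j^2\le C^jE_{j+1}$, whence
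\[
E_1\le C^{\sum_j j2^{-j}}\,E_{n+1}^{2^{-n}}.
\]
For fixed $\tau$ the $E_n$ are bounded, because $B\in L^2$. Letting $n\to\infty$ we get a bound on $E_1$ which is independent of $\tau$. Since $\hat B\to\hat A$ as distributions when $\tau\to\infty$, we conclude that $\hat A\in L^2(J_1)$.
\end{proof}

\section{The case of non-decaying potential}

Let $\ell^2(L^1)$ be the space of functions on $[1,\infty)$ with $\sum_n(\int_n^{n+1}|g|\,dt)^2<\infty$. It contains $L^1+L^2$. Put $X=L^\infty+\ell^2(L^1)$.

\begin{theorem}\label{T2}
Suppose that $Q\in X$; for instance, let $q$ be bounded. Then
\begin{equation}\label{sz}
\int_\R\frac{\log w(\lambda)}{(1+\lambda^2)^2}\,d\lambda>-\infty
\end{equation}
if and only if $A\in H^{-2}$. In that case the absolutely continuous spectrum fills the real axis.

The same holds with $A=ve^{2i\Theta}$ for any splitting $q-x=v-k^2$ such that $t\to\infty$ as $x\to\infty$ and, as functions of $t$, $v\in X$ and $k',k^{-2}\in\ell^2(L^1)$.
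\end{theorem}

For example, $q=\cos(\frac43x^{3/2}+x^{2/3})$ neither decays nor is uniformly continuous. Here $A$ differs from a multiple of $\exp(-it^{4/3})$ by an element of $H^{-1}$, and two integrations by parts give $A\in H^{-2}$.

\begin{corollary}\label{C}
Condition \eqref{sz} holds in each of the following cases.

{\rm(a)} $q=q_1+q_2$, where $q_2$ is locally absolutely continuous, $|q_2(x)|\le\zeta x$ for large $x$ with some $\zeta<1$, and $q_1(t^2)$ and $t^{-1}q_2'(t^2)$ belong to $\ell^2(L^1)$.

{\rm(b)} $|q(x)|\le W(x)$ and $|q(x)-q(y)|\le\omega(|x-y|)$ for distinct $x,y\ge0$. Here $W>0$ is nonincreasing on $[0,\infty)$, $\omega>0$ is nondecreasing and concave on $(0,\infty)$, and
\begin{equation}\label{min}
\sum_{n\ge1}\min\{W(n^2),\omega(1/n)\}^2<\infty.
\end{equation}
\end{corollary}

Part (a) reaches the endpoint $p=2$ of the condition in \cite[Theorem 1.3]{CK}. For constant $\omega$, \eqref{min} is Killip's condition. For constant $W$, it reads $\int_0^1\omega(y)^2y^{-2}dy<\infty$. We show in Section 3 that \eqref{min} is also necessary.

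The first lemma expresses \eqref{sz} through the single solution $\psi=\psi(\cdot,i)$. Its proof follows the scheme of step-by-step identities and semicontinuity from \cite{KS,BD,DEY}. Put
\[
N(x)=\int_x^\infty|\psi|^2,\qquad S(x)=\int_x^\infty\psi^2,\qquad\gamma=S/N.
\]
Then $|\gamma|\le1$. Green's formula gives $\Im m_x(i)=N/|\psi|^2$ and $\partial_zm_x(i)=S/\psi^2$.

\begin{lemma}\label{L3}
In the limit point case, \eqref{sz} holds if and only if
\[
I(x)=\int_0^x|\gamma|^2\,\frac{|\psi|^2}{N}\,dy
\]
is bounded as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $d\sigma=\frac2\pi(1+\lambda^2)^{-2}d\lambda$, a probability measure, and let $\Lambda U=U(i)-\partial_\eta U(i\eta)|_{\eta=1}$. Differentiating the Poisson kernel shows that $\Lambda U=\int U\,d\sigma$ whenever $U$ is the Poisson integral of its boundary values. For a Herglotz function $M$ (analytic, with $\Im M>0$ for $\eta>0$) define
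\[
\mathcal K(M)=\Lambda\log\Im M-\int\log\Im M(\lambda+i0)\,d\sigma.
\]
The Herglotz representation gives $\int\Im M\,d\sigma\le\Lambda\Im M$. The inequality $\log(1-y)\le-y$ gives $\log\Lambda\Im M\le\Lambda\log\Im M$. So $\mathcal K(M)\ge0$ by Jensen's inequality. Condition \eqref{sz} says that $\mathcal K(m_0)<\infty$.

Fix $x>0$ and $M$. Let $u$ solve \eqref{eq} with $u(x)=1$ and $u'(x)=M(z)$. Then $M_y=u'(y)/u(y)$ is a Herglotz function for $0\le y\le x$, and
\begin{equation}\label{flux}
\log\frac{|u(0,z)|^2\Im M_0(z)}{\Im M(z)}=\int_0^x\frac{\eta\,dy}{\Im M_y(z)}.
\end{equation}
On the real axis, $|u(0)|^2\Im M_0=\Im M$ a.e.

We claim that $\log|u(0,z)|$ is the Poisson integral of its boundary values. Let $\varphi$ be the solution with $\varphi(0)=0$, $\varphi'(0)=1$. Then
\[
u(0,z)=-\varphi(x,z)\big(M(z)-\varphi'(x,z)/\varphi(x,z)\big).
\]
The second factor is a Herglotz function. Its logarithm has bounded imaginary part, and so is a Poisson integral. The first factor is a Hadamard product of order $\frac12$ with real zeros $\lambda_n\sim cn^2$. Each $\log|1-z/\lambda_n|$ is a Poisson integral, and its norm in $L^1(d\lambda/(1+\lambda^2))$ is $O(n^{-2}\log n)$. This proves the claim.

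Applying $\Lambda$ to \eqref{flux}, we now obtain
\[
\mathcal K(M_0)=\mathcal K(M)+\int_0^x\frac{\Re\partial_zM_y(i)}{(\Im M_y(i))^2}\,dy.
\]
Suppose that $M$ has the same value and derivative at $z=i$ as $m_x$. Then the same is true of $M_y$ and $m_y$, and the integrand equals
\[
\frac{\Re(S\bar\psi^2)}{N^2}=-\frac12\big(|\gamma|^2\big)'+|\gamma|^2\frac{|\psi|^2}{N}.
\]
For such $M$, therefore,
\begin{equation}\label{sum}
\mathcal K(M_0)=\mathcal K(M)+I(x)+\tfrac12|\gamma(0)|^2-\tfrac12|\gamma(x)|^2.
\end{equation}
The choice $M=m_x$ gives $I(x)\le\mathcal K(m_0)+\frac12$, which is one implication.

Conversely, let $I$ be bounded. Since $\int^\infty|\psi|^2/N=\infty$, there are $x_j\to\infty$ with $|\gamma(x_j)|\le\frac12$. At $x=x_j$ take
\[
M(z)=\Re m_x(i)+i\Im m_x(i)\,\frac{z+i+c(z-i)}{z+i-c(z-i)},\qquad c=\frac{\partial_zm_x(i)}{\Im m_x(i)}.
\]
This function has the required value and derivative at $i$. As $|c|\le\frac12$, we have $\Im M\ge\frac13\Im M(i)$ and $\mathcal K(M)<2$. By \eqref{sum} the resulting functions $M_0=M_0^{(j)}$ have bounded $\mathcal K$, and they converge to $m_0$ by the limit point property. Put $f_j=(M_0^{(j)}-i)/(M_0^{(j)}+i)$. Then $\Im M_0^{(j)}=(1-|f_j|^2)/|1-f_j|^2$, and $\int\log|1-f_j|\,d\sigma=\Lambda\log|1-f_j|$ converges. So $\int\log(1-|f_j|^2)\,d\sigma$ is bounded below, and \eqref{sc} yields \eqref{sz}.
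\end{proof}

From now on functions of $t$ are considered on $[1,\infty)$. For $g\in X$, the condition $g\in H^{-j}$ is equivalent to $T^jg\in L^2$. The operator $T$ maps $X$ to $L^\infty$, $\ell^2(L^1)$ to $L^2\cap L^\infty$, and each $L^l$ to itself. Let $X_1$ be the algebra of bounded, locally absolutely continuous functions with derivative in $X$. Then $TX\subset X_1$, and $T\dot\phi=2T\phi-\phi$ for $\phi\in X_1$.

\begin{lemma}\label{L4}
Let $\phi\in X_1$.

{\rm(i)} If $g\in X$ and $Tg\in L^l$ with $l\ge2$, then $T(g\phi)\in L^l$.

{\rm(ii)} If $\phi\in H^{-1}$, then $\phi\in L^4$.
\end{lemma}

\begin{proof}
For (i), use $T(g\phi)=\phi\,Tg+T(\dot\phi\,Tg)$ and $\dot\phi\,Tg\in L^l+\ell^2(L^1)$.

For (ii), write $\dot\phi=g_1+g_2$ with $g_1\in L^\infty$ and $g_2\in\ell^2(L^1)$. The function $\phi+Tg_2$ has bounded derivative and $Tg_2\in L^2\cap L^\infty$, so we may assume that $\dot\phi$ is bounded. Let $\Phi=T\phi\in L^2$. Integrating by parts,
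\[
\int_1^\tau|\phi|^4=\int_1^\tau(2\Phi-\dot\Phi)\bar\phi|\phi|^2\le C+C\|\Phi\|_2\Big(\int_1^\tau|\phi|^4\Big)^{1/2}.
\]
Hence the left side is bounded in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The splitting $k=\sqrt x$ satisfies the conditions of the second statement, so we prove that statement. Since $(d/dt)\log k=2k'$, the function $k$ varies by a bounded factor on unit intervals of $t$. Hence $\sup_{[n,n+1]}k^{-2}\in\ell^2$, and \eqref{osc} gives $e^{\pm2i\Theta}\in H^{-1}$.

For fixed $z$ the coefficients of \eqref{sys} belong to $X$, so $|a|^2+|b|^2$ also varies by a bounded factor on unit intervals. We have
\[
|u|^2dx=2\big(|a|^2+|b|^2+2\Re(a\bar be^{2i\Theta})\big)dt.
\]
By \eqref{osc}, the integral of the last term over $[t,t+1]$ is $o(|a(t)|^2+|b(t)|^2)$. Thus for large $t$ every solution satisfies
\begin{equation}\label{norm}
\int_{x(t)}^{x(t+1)}|u|^2dx\asymp|a(t)|^2+|b(t)|^2,
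\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The determinant of two independent solutions of \eqref{sys} is a nonzero constant. So they cannot both be square integrable, and we are in the limit point case.

Now let $u=\psi$ and $z=i$. Then $N=|a|^2-|b|^2$. So $|f|<1$, and $f\in X_1$ by \eqref{ric}. By \eqref{norm}, $N\asymp|a|^2$, and $N$ drops by a fixed factor over each unit interval of $t$. Consequently
\[
1-|f|^2\ge c,\qquad |a(t+y)|\le Ce^{-cy}|a(t)|\quad(y\ge0),
\]
and
\[
\frac{|\psi|^2}{N}\,dx=\frac{2|1+fe^{-2i\Theta}|^2}{1-|f|^2}\,dt\asymp dt.
\]
By Lemma \ref{L3}, \eqref{sz} is thus equivalent to $\Gamma\in L^2(dt)$, where $\Gamma=S/a^2$ is bounded.

We next show that $\Gamma\in L^2$ if and only if $f\in H^{-1}$. We have $\psi^2dx=a^2\phi\,dt$, where
\[
\phi=4f+2e^{2i\Theta}+2f^2e^{-2i\Theta}.
\]
By Lemma \ref{L4}(i), $\phi-4f\in H^{-1}$. Note also that $\dot a/a\in X$. If $\Gamma\in L^2$, then $\Gamma\dot a/a\in\ell^2(L^1)$, and the identity $\phi=-\dot\Gamma-2\Gamma\dot a/a$ gives $T\phi\in L^2$. Conversely, if $\Phi=T\phi\in L^2$, substitute $\phi=2\Phi-\dot\Phi$ in $S$ and integrate by parts:
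\[
\Gamma(t)=\Phi(t)+\frac2{a(t)^2}\int_t^\infty a^2\,\Phi\,(1+\dot a/a)\,dy.
\]
Here $\Phi(1+\dot a/a)\in\ell^2(L^1)$, and the exponential decay of $a$ gives $\Gamma\in L^2$.

It remains to show that $f\in H^{-1}$ if and only if $A\in H^{-2}$. By \eqref{ric},
\begin{equation}\label{fT}
f=-iTA-iT(\bar Af^2)-T\rho,
\end{equation}
and $T\rho\in L^2\cap L^\infty$ by Lemma \ref{L4}(i). Either condition implies $f\in L^4$. For $f\in H^{-1}$ this is Lemma \ref{L4}(ii). For $A\in H^{-2}$, part (ii) gives $TA\in L^4$, part (i) then gives $T(\bar Af^2)\in L^4$, and \eqref{fT} applies. Once $f\in L^4$, we have $\bar Af^2\in\ell^2(L^1)$, and \eqref{fT} shows that $f+iTA\in L^2$. Hence $Tf\in L^2$ if and only if $T^2A\in L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In case (a) take $k^2=x-q_2$ and $v=q_1$, with $x_0$ large. Then $k\asymp\sqrt x$, so $t$ is a bi-Lipschitz function of $\sqrt x$, and the two variables define the same space $\ell^2(L^1)$. This space contains $k'=(1-q_2')/(2k)$, $k^{-2}$ and $A$. Since $\ell^2(L^1)\subset H^{-2}$, Theorem \ref{T2} applies.

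In case (b) let $\phi_n(x)=\phi(\sqrt x-n)$ be a smooth partition of unity, with $\phi$ supported in $[0,2]$. Put $q^{(n)}(x)=n\int_x^{x+1/n}q$ and $q_2=\sum\phi_nq^{(n)}$, where the sum runs over those $n\ge1$ for which $\omega(1/n)\le W(n^2)$. Then $q_2$ is bounded, and
\[
|q-q^{(n)}|\le\omega(1/n),\qquad |(q^{(n)})'|\le n\omega(1/n),\qquad \phi_n'=O(1/n).
\]
By \eqref{min}, the functions $q_1=q-q_2$ and $q_2$ satisfy (a).
\end{proof}

\section{Examples with purely singular spectrum}

\begin{theorem}\label{T3}
In each of the following cases there is a smooth $q$, vanishing for $x\le1$ and having the stated properties, such that $H_q$ has no absolutely continuous spectrum.

{\rm(a)} Given $0\le\alpha<\frac1{12}$: $|q(x)|\le C(1+x)^{-\alpha}$, and $A\in H^{-s}$ for every $s>2(1-4\alpha)/(1-12\alpha)$. In particular $\hat A\in L^2_{\loc}(\R)$.

{\rm(b)} Given a positive function $W$ with $W(x)\to\infty$: $|q|\le W$ and $A\in H^{-2}$.

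{\rm(c)} Given $W$ and $\omega$ as in Corollary \ref{C}{\rm(b)}, but with the series \eqref{min} divergent: $|q|\le W$ and $|q(x)-q(y)|\le\omega(|x-y|)$.
\end{theorem}

Part (a) shows that in Theorem \ref{T1}(a) the exponent $\frac1{12}$ cannot be lowered and $L^6$ cannot be replaced by $L^p$ with $p>6$. Taking $\alpha$ slightly above $1/(2p)$, we see that $s(p)$ cannot be increased. Taking $\alpha=0$, we see the same for the exponent $2$ in Theorem \ref{T2}. By (b), no growth can be allowed in place of boundedness.

We use random phases, as in the example of \cite{CK}; see also \cite{KLS}. The new ingredient is the second type of block below. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Consider functions $D_n$ of one of two types:
\begin{align*}
\text{(I)}\quad&D_n(n+y)=\delta_n\chi(y),&&0\le\delta_n\to0;\\
\text{(II)}\quad&D_n(n+y)=\delta_n\chi(y)(e^{i\nu_ny}+e^{2i\nu_ny}),&&0\le\delta_n=O(\log\log n),
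\end{align*}
where $\nu_n=n^\kappa$ and $0<\kappa\le\frac14$. Let $\theta_n$ be independent and uniformly distributed on $[0,2\pi]$, and define $q$ by
\[
Q(t)=2\Re\sum_{n\ge1}e^{i\theta_n}D_n(t)e^{-4it^3/3}.
\]
One integration by parts shows that the integrals of $Q$ and of $\bar D_ne^{8it^3/3}$ over subintervals of $[n,n+1]$ are $O(n^{-5/3})$. Hence on $[n,n+1]$,
\begin{equation}\label{blk}
A=e^{i\theta_n'}D_n+R_n,\qquad \sup_{n\le t\le n+1}\Big|\int_n^tR_n\Big|=O(n^{-8/5}),
\end{equation}
where $\theta_n'-\theta_n=-2\int_1^nQ$ depends only on $\theta_1,\dots,\theta_{n-1}$.

\begin{lemma}\label{L5}
Suppose that $\sum\delta_n^2=\infty$ for type {\rm(I)}, or that $\sum\delta_n^6\nu_n^{-4}=\infty$ for type {\rm(II)}. Then almost surely $H_q$ has no absolutely continuous spectrum.
\end{lemma}

\begin{proof}
Consider two linear systems on a unit interval, with coefficients bounded by $L$. If the difference of the coefficients has a primitive of size $\epsilon$, then the fundamental matrices differ by $O(\epsilon e^{CL})$. This follows by integrating by parts in the variation of constants formula. By \eqref{blk} and \eqref{osc}, for fixed $z$ the fundamental matrix of \eqref{sys} on $[n,n+1]$ therefore differs by $O(n^{-3/2})$ from that of
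\begin{equation}\label{mod}
\dot a=iza-ie^{-i\theta_n'}\bar D_nb,\qquad\dot b=-izb+ie^{i\theta_n'}D_na.
\end{equation}
The primitive of $D_n$ is $O(\delta_n)$ for type (I) and $O(\delta_n/\nu_n)$ for type (II). So both matrices equal $\operatorname{diag}(e^{iz(t-n)},e^{-iz(t-n)})+o(1)$. In particular, \eqref{norm} holds for large integers $t$.

Let $z=\lambda$ be real. The transfer matrix of \eqref{mod} over $[n,n+1]$ has first column $(\alpha_n,e^{i\theta_n'}\beta_n)$, where $\alpha_n,\beta_n$ are not random and $|\alpha_n|^2-|\beta_n|^2=1$. We compute $r_n=|\beta_n/\alpha_n|$. It equals $|g(1)|$, where
\[
\dot g=E-\bar Eg^2,\qquad g(0)=0,\qquad E(y)=iD_n(n+y)e^{2i\lambda y};
\]
here $g=e^{2i\lambda y}b/a$ for the system \eqref{mod} with $\theta_n'=0$. Put $g_1(y)=\int_0^yE$. For type (I) we get $r_n=\delta_n|\hat\chi(\lambda)|+O(\delta_n^3)$. For type (II), omitting the index $n$,
\[
g_1(y)=\frac\delta\nu\,\chi(y)e^{2i\lambda y}\big(e^{i\nu y}+\tfrac12e^{2i\nu y}\big)+O(\delta\nu^{-2}),
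\]
and $g_1(1)=O(\delta\nu^{-j})$ for every $j$. Since $\delta^2/\nu\to0$, iterating the integral equation gives $g=g_1+O(\delta^3\nu^{-2})$, and then
\[
g(1)=g_1(1)-\int_0^1\bar Eg_1^2\,dy+O(\delta^5\nu^{-3}).
\]
The product $(e^{-i\nu y}+e^{-2i\nu y})(e^{i\nu y}+\frac12e^{2i\nu y})^2$ has constant term $1$. Its other terms gain a factor $1/\nu$ on integration. Thus
\[
r_n=\delta_n^3\nu_n^{-2}\big(|\widehat{\chi^3}(\lambda)|+o(1)\big)+O(\delta_n\nu_n^{-j}),
\]
and the last term is square summable for large $j$. For both types, $r_n\to0$ and $\sum r_n^2=\infty$ for all $\lambda$ outside a discrete set.

Fix such a $\lambda$ and consider the real solution $\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$. For it $b=\bar a$, so
\[
\log\Big|\frac{a(n+1)}{a(n)}\Big|=-\tfrac12\log(1-r_n^2)+\log|1+r_ne^{i\vartheta_n}|+O(n^{-3/2}).
\]
Here $\vartheta_n+\theta_n$ depends only on $\theta_1,\dots,\theta_{n-1}$, so the $\vartheta_n$ are independent and uniform modulo $2\pi$. The first term on the right is at least $r_n^2/2$. The second has mean zero and variance $O(r_n^2)$. By Kolmogorov's strong law, $|a(n)|\to\infty$ almost surely. By \eqref{norm} and Fubini's theorem, almost surely
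\begin{equation}\label{grow}
\frac1n\int_0^{n^2}\varphi(x,\lambda)^2dx\to\infty\quad\text{for Lebesgue a.e. }\lambda.
\end{equation}

We finish with an argument of Last and Simon \cite{LS}. Let $\mu$ be the spectral measure of the Dirichlet problem on $[0,\infty)$. The diagonal of its Green function is $-1/(m_x-\varphi'/\varphi)$, and $-\varphi'/\varphi$ is a Herglotz function. Taking imaginary parts at $z=i$ gives
\[
\int\frac{\varphi(x,\lambda)^2}{1+\lambda^2}\,d\mu\le\frac1{\Im m_x(i)}=-\frac{N'(x)}{N(x)}.
\]
The fundamental matrices on $[n,n+1]$ at $z=i$ are uniformly bounded and have determinant one, so \eqref{norm} gives $N(n^2)\ge e^{-Cn}$. Integrating in $x$ and using Fatou's lemma, we find that $\liminf n^{-1}\int_0^{n^2}\varphi^2dx<\infty$ for $\mu$-a.e.\ $\lambda$. By \eqref{grow}, $\mu$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (a) and (b) we use type (II). By \eqref{blk}, $\sum R_n1_{[n,n+1]}\in H^{-1}$. The $D_n$ are supported in disjoint unit intervals, so the usual localization of Sobolev norms gives, for $s\ge1$,
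\[
\Big\|\sum e^{i\theta_n'}D_n\Big\|_{H^{-s}}^2\le C\sum\|D_n\|_{H^{-s}}^2\le C\sum\delta_n^2\nu_n^{-2s}.
\]

For (a), take $\delta_n=n^{-2\alpha}$ and $\kappa=(1-12\alpha)/4$. Then $\delta_n^6\nu_n^{-4}=1/n$, while $\sum\delta_n^2\nu_n^{-2s}$ converges in the stated range of $s$.

For (b), take $\kappa=\frac14$. Choose disjoint finite sets $Z_j$ of integers with $\sum_{n\in Z_j}1/n\asymp j^{-4}$. Place them so far out that for $n\in Z_j$ we have $j\le\log\log n$ and $W\ge4j$ on $[n^2,(n+1)^2]$. Put $\delta_n=j$ on $Z_j$ and $\delta_n=0$ elsewhere. Then $\sum\delta_n^2\nu_n^{-4}<\infty$ and $\sum\delta_n^6\nu_n^{-4}=\infty$.

For (c), use type (I) with
\[
\delta_n=c\min\{W((n+1)^2),\ \omega(1/n),\ n^{-1/2}\}.
\]
The three sequences are nonincreasing, so Cauchy's condensation test gives $\sum\delta_n^2=\infty$. On $[n^2,(n+1)^2]$ we have $|q|\le2\delta_n$ and $|q'|\le Cn\delta_n$, and $q$ vanishes at the endpoints. By concavity and monotonicity, $\min\{1,ny\}\,\omega(1/n)\le\omega(y)$ for all $y>0$. So both required bounds hold when $c$ is small.

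In each case Lemma \ref{L5} completes the proof.
\end{proof}

\end{document}
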